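# Optimal Visibility of the Correlation Hole in Unresolved Spectra of Chaotic Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating resonance intensities fill in part of the correlation hole. Superposing the reflection spectra of $\Lambda$ antennas restores the fraction $\Lambda/(\Lambda+2)$ of its depth. We determine the largest fraction that any processing of the raw data can restore. If the complete response of the billiard is known up to a time $t_0<1/\Lambda$, in units of the Heisenberg time, this fraction is $\Lambda(1+t_0)/(\Lambda+2-\Lambda t_0)$. It is attained by an explicit nonlinear procedure that requires no identification of resonances. The same procedure measures the form factor at the bottom of the hole with the smallest possible statistical error. This error is strictly below those of both the superposition and the cross-correlation methods.

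## I. Introduction

The rigidity of a chaotic spectrum suppresses its Fourier transform at short times. Leviandier et al. [1] proposed this correlation hole as a signature of chaos that can be read off a raw spectrum, without compiling a list of levels. The price is a loss of contrast, because every level enters with a random intensity.

Alt et al. [2] quantified this loss for microwave billiards. Apart from the line shape, the decay function is proportional to $1-\alpha b_2(t)$, where $b_2$ is the two-level form factor and $\alpha$ is the visibility. One reflection spectrum has $\alpha=1/3$. Adding the reflection spectra of $\Lambda$ antennas gives

$$\alpha_{\rm sup}=\frac{\Lambda}{\Lambda+2},\tag{1}$$

and adding the transmission spectra gives the smaller value $(\Lambda-1)/(\Lambda+7)$.

Gorin and Seligman [3] later showed that the cross correlation of two independent spectra has, on average, the full hole. Schäfer et al. [4] observed it in absorbing cavities. To our knowledge this is the best existing prescription. It removes the intensity fluctuations from the mean of the observable, but they remain as noise. How much noise is unavoidable has been left open.

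We borrow tools from two other areas. Harmonic inversion recovers levels from a matrix of time signals, and the required signal length is known to be inversely proportional to the size of that matrix [5,6]. For circular ensembles, Killip and Nenciu [7] proved that the Verblunsky coefficients of the spectral measure are independent. Gamboa and Rouault [8] gave the matrix version in the unitary class. These coefficients have been used to study characteristic polynomials by martingale methods [9] and to study traces [10]. Their Hermitian analogues serve as probes of chaos [11].

The present work has two goals. The first is to find the best processing of signals that are too short for the levels to be recovered. We show that the maximal visibility at the bottom of the hole is

$$\boxed{\ \alpha_{\max}=\frac{\Lambda(1+t_0)}{\Lambda+2-\Lambda t_0},\qquad 0<t_0<\frac1\Lambda,\ }\tag{2}$$

where $t_0$ is the length of the signal. Equation (1) is the limit $t_0\to0$, and is strictly suboptimal at every finite resolution. The second goal is a sharp lower bound on the statistical error of the measured form factor, valid for all observables, including cross correlations.

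Section II defines the measurement, and Sec. III constructs the optimal procedure. We apply it to the correlation hole in Sec. IV and conclude in Sec. V.

## II. Model of the Measurement

We place $N$ unfolded levels $x_\mu$ on a ring of length $N$. The phases $\theta_\mu=2\pi x_\mu/N$ are drawn from the circular orthogonal ensemble (COE), which has the local fluctuations of the Gaussian Orthogonal Ensemble (GOE). Level $\mu$ couples to the antennas through a vector $w_\mu\in\mathbb R^\Lambda$. All components $w_{\mu a}$ are independent standard Gaussians, independent of the levels. The partial widths $w_{\mu a}^2$ thus obey the Porter–Thomas law.

With a line shape $L$, the raw spectra are

$$I_{ab}(x)=\sum_\mu w_{\mu a}w_{\mu b}\,L(x-x_\mu).$$

The diagonal elements are the reflection spectra of Ref. [2]. At the time $t=k/N$, the Fourier transform of the matrix $I$ is $\tilde L(t)c_k$ and that of the stick spectrum is $C_k$, where

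$$c_k=\sum_\mu w_\mu w_\mu^T e^{ik\theta_\mu},\qquad C_k=\sum_\mu e^{ik\theta_\mu}.$$

We model finite resolution by taking $\tilde L(t)$ to be known and nonzero for $|t|\le t_0=n/N$, and zero beyond. The **data** are therefore $c_0,\dots,c_n$, with $c_{-k}=c_k^\dagger$. We write $s=\Lambda t_0$.

This description does not require isolated resonances. Put $F(z)=c_0+2\sum_{k\ge1}c_kz^k$. At $z=e^{-2\pi ix/N}$, the matrix $F/(iN)$ is the periodic version of the reactance matrix. For a known invertible coupling matrix $g$, the scattering matrix in the engineering sign convention is

$$S=(1-gFg/N)(1+gFg/N)^{-1}.$$

The Taylor coefficients of $S$ and of $F$ through order $n$ determine each other. Uniform absorption only rescales $z$. Our data are thus equivalent to the impulse response up to time $t_0$, at any coupling strength, with interference and width fluctuations included.

## III. Theoretical Concepts of the Optimal Method

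Section III A extends the notion of visibility to nonlinear processing. Section III B maps the data onto a chain of independent reflectors. We obtain the optimal procedure in Sec. III C and control its short-time behavior in Sec. III D.

### A. Basic Ideas

Brackets denote the ensemble average, and $K=\langle|C_k|^2\rangle/N=1-b_2(t)$. Jiang and Matsumoto [12] proved that $K\le2t$ for $k\le N$ and that, for $4k\le N$,

$$\langle|C_k|^2\rangle=2k\,[1+O(t)],\qquad \langle|C_k|^4\rangle=8k^2\,[1+O(t)].\tag{3}$$

Let $Y$ be any square-integrable function of the data that is correlated with $C_k$. We scale it so that it contains the stick signal with coefficient one:

$$\langle Y\bar C_k\rangle=\langle|C_k|^2\rangle.\tag{4}$$

The noise $Y-C_k$ is then uncorrelated with $C_k$. With $\nu=\langle|Y-C_k|^2\rangle/N$, we obtain

$$\frac{\langle|Y|^2\rangle}{N}=K+\nu=\frac{1-\alpha\, b_2(t)}{\alpha},\qquad \alpha=\frac1{1+\nu}.\tag{5}$$

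This defines the visibility of $Y$, which may depend on $t$. The superposition $Y=\operatorname{tr}c_k/\Lambda$ has $\nu=2/\Lambda$, so the definition reproduces Eq. (1).

Let $Z_k=\langle C_k\,|\,\text{data}\rangle$ be the conditional average, and let $K_*=\langle|Z_k|^2\rangle/N$. Equation (4) gives $NK=\langle Y\bar Z_k\rangle$. By the Cauchy–Schwarz inequality,

$$\nu\ \ge\ \nu_{\min}=\frac{K^2}{K_*}-K,\tag{6}$$

with equality for $Y=(K/K_*)Z_k$. It remains to compute $Z_k$ and $K_*$.

### B. Chain of Independent Reflectors

Let $W$ be the $N\times\Lambda$ matrix with rows $w_\mu^T$. The frame $Wc_0^{-1/2}$ is uniformly distributed and independent of $c_0=W^TW$. Complete it to a Haar orthogonal matrix $O$. Then $U=O^T\operatorname{diag}(e^{i\theta_\mu})\,O$ is a COE matrix independent of $c_0$, and

$$C_k=\operatorname{tr}U^k,\qquad c_0^{-1/2}c_k\,c_0^{-1/2}=EU^kE^T,\qquad E=(1_\Lambda,0).\tag{7}$$

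The next step is the orthogonal-class version of the construction in Refs. [7,8]. Let $N\ge2\Lambda$ and $a=EUE^T$. This block is symmetric, and its operator norm $|a|$ is almost surely below one. Define

$$\rho=(1-aa^\dagger)^{1/2},\qquad G=\begin{pmatrix}a&\rho\\ \rho^T&-a^\dagger\end{pmatrix}.$$

The upper right block of $U$ can be written as $(\rho,0)v$ with $v$ unitary. Symmetry and unitarity then force $U=(1\oplus v^T)(G\oplus U'')(1\oplus v)$. The symmetric unitary matrix $U''=v''^Tv''$ can be absorbed into $v$.

The COE is invariant under $U\to(1\oplus h^T)U(1\oplus h)$ for unitary $h$. We may therefore take $v$ to be Haar distributed and independent of $a$. Conjugation by $1\oplus v$ leaves Eq. (7) unchanged and turns $U$ into $(1\oplus vv^T)(G\oplus1)$. Here $vv^T$ is an independent COE matrix of dimension $N-\Lambda$.

We iterate this step. For $(n+1)\Lambda\le N$, we may replace $U$ in Eq. (7) by

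$$U=(1_{n\Lambda}\oplus U_n)\,G_n\cdots G_1.\tag{8}$$

The matrix $G_j$ is built from $a_j$ and acts on the coordinate blocks $j$ and $j+1$. The reflector $a_j$ is the corner of a COE matrix of dimension $N_j=N-(j-1)\Lambda$, and $U_n$ is a COE matrix. All of these are independent.

We need the following properties of the reflectors. The law of $a_j$ is invariant under $a_j\to ua_ju^T$ for unitary $u$, and in particular under multiplication by a phase. With $\sigma_j=1/(N_j+1)$, the standard second moments of the COE give, for fixed symmetric $b$,

$$\langle|\operatorname{tr}a_jb|^2\rangle=2\sigma_j\operatorname{tr}bb^\dagger,\qquad \langle a_ja_j^\dagger\rangle=(\Lambda+1)\sigma_j\,1_\Lambda.\tag{9}$$

For every unit vector $\xi$, the variable $|\xi^Ta_j\xi|^2$ has the beta distribution with parameters $1$ and $(N_j-1)/2$. The entries of $\sqrt{N_j}\,a_j$ are asymptotically jointly Gaussian [13].

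In all estimates we fix $\Lambda$ and a number $s_1<1$, and use only reflectors with $j\Lambda\le s_1N$. The constants $A,A_1,\dots$ and the $O$-symbols depend only on $\Lambda$ and $s_1$. The beta distribution and polarization give

$$\langle|a_j|^{2m}\rangle\le(Am/N)^m,\qquad m\ge1.\tag{10}$$

### C. Optimal Processing of Raw Spectra

Form the block Toeplitz matrices $T_0=[c_{i-j}]$ and $T_1=[c_{i-j+1}]$, with $1\le i,j\le n$.

**Result 1.** *For $(n+1)\Lambda\le N$ and every $k\ge1$,*

$$Z_k=\operatorname{tr}\,(T_1T_0^{-1})^k.\tag{11}$$

*Proof.* Block row $i\le n$ of the matrix (8) does not involve $U_n$. It ends with the invertible block $\rho_i$ in column $i+1$. Hence the data are functions of

$$\mathcal F_n=(c_0,a_1,\dots,a_n).$$

For the same reason, stacking the rows $c_0^{1/2}EU^i$ for $0\le i<n$ gives a matrix $(R,0)$ with $R$ square and invertible. Let $M$ be the upper left $n\Lambda\times n\Lambda$ block of $U$. Equation (7) gives $T_0=RR^\dagger$ and $T_1=RMR^\dagger$. Thus $T_1T_0^{-1}$ is similar to $M$.

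Now define

$$\Phi_a(B)=-a^\dagger+\rho^TB(1-aB)^{-1}\rho,\qquad B_1=z1_\Lambda,\qquad B_{j+1}=z\,\Phi_{a_j}(B_j).\tag{12}$$

For $\eta=(1-aB)^{-1}\rho\xi$, the unitary matrix $G$ maps $(B\eta,\xi)$ to $(\eta,\Phi_a(B)\xi)$. Therefore $\Phi_a$ maps contractions to contractions and unitary matrices to unitary matrices. It also preserves symmetry. In particular, $|B_j(z)|\le|z|$ in the unit disc.

For any matrix $U'$, a Schur complement gives

$$\det[1-(1\oplus U')(G\oplus1)(B\oplus z1)]=\det(1-aB)\,\det[1-U'(z\Phi_a(B)\oplus z1)].$$

Applying this identity $n$ times yields

$$\det(1-zU)=\det[1-U_n(B_{n+1}\oplus z1)]\prod_{j=1}^n\det(1-a_jB_j).$$

Setting $U_n=0$ shows that the product over $j$ equals $\det(1-zM)$. We take logarithms and denote the coefficient of $z^k$ by $[z^k]$. This gives

$$\frac{C_k}{k}=\sum_{j=1}^nd_j+r_n,\qquad \frac{\operatorname{tr}M^k}{k}=\sum_{j=1}^nd_j,\tag{13}$$

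where

$$d_j=[z^k]\sum_{l\ge1}\frac{\operatorname{tr}(a_jB_j)^l}{l},\qquad r_n=[z^k]\sum_{l\ge1}\frac{\operatorname{tr}[U_n(B_{n+1}\oplus z1)]^l}{l}.$$

Averaging over the overall phase of $U_n$ gives $\langle r_n|\mathcal F_n\rangle=0$. Hence $\langle C_k|\mathcal F_n\rangle=\operatorname{tr}M^k$. This is already a function of the data, which proves Eq. (11). ∎

The same phase argument gives $\langle d_j|\mathcal F_{j-1}\rangle=0$, so the $d_j$ are martingale differences. For $\Lambda=1$ this structure is familiar [9].

The matrix $T_1T_0^{-1}$ is the one diagonalized in harmonic inversion, and its eigenvalues are the poles of the maximum-entropy spectrum [14]. For $s<1$ they are not the levels. Result 1 shows that their power sums are nevertheless the best estimates of the stick transform.

For $n\Lambda\ge N$ we recover the known threshold of exact reconstruction. The matrix $V$ obtained by stacking the block rows $W^T\operatorname{diag}(e^{ij\theta_\mu})$, $0\le j<n$, then has rank $N$ almost surely. Indeed, coupling each antenna to its own group of at most $n$ levels produces Vandermonde blocks, so some minor is a nonzero polynomial in $W$. We have $T_0=VV^\dagger$ and $T_1=V\operatorname{diag}(e^{i\theta_\mu})V^\dagger$. With a pseudoinverse, Eq. (11) therefore returns $C_k$ exactly, for any distinct levels.

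### D. Multiple Reflections at Short Times

Write $\|X\|=\langle|X|^4\rangle^{1/4}$, and define

$$q_j=0\quad(j<k),\qquad q_k=\operatorname{tr}a_k,\qquad q_j=-\operatorname{tr}a_ja_{j-k}^\dagger\quad(j>k).$$

These terms describe the closed paths of period $k$ that bounce between just two points of the chain. We show that all other paths are negligible, uniformly in $N$.

**Lemma.** *There is a $\delta>0$ such that, for $k\le\delta N$ and $k\le n\le s_1N/\Lambda$,*

$$\Big\|\frac{Z_k}{k}-Q\Big\|\le A\sqrt{\frac tN},\qquad Q=\sum_{j=k}^nq_j.\tag{14}$$

*Moreover, $\|d_j\|\le A/N$ for $j>k$.*

*Proof.* We repeatedly use the inequality

$$\|X+D\|^2\le\|X\|^2+4\|D\|^2\qquad\text{if }\langle D|X\rangle=0.\tag{15}$$

To verify it, expand $|X+D|^4$. The term linear in $D$ averages to zero, and the rest is at most $|X|^4+8|X|^2|D|^2+3|D|^4$. For matrices we apply Eq. (15) to each entry.

*Step 1: one reflector.* Let $\mathcal H_l$ be the set of homogeneous polynomials $h$ of degree $l$ in the entries of $B$ with $|h(B)|\le1$ for $|B|\le1$. For $h\in\mathcal H_l$, expand $h(\Phi_a(B))=\sum_{m\ge0}h_m(B)$ into homogeneous parts.

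Cauchy's estimate gives $h_m\in\mathcal H_m$. For $|\zeta|=1$ we have $\Phi_{\zeta a}(B)=\bar\zeta\,\Phi_a(\zeta B)$. The substitution $a\to\zeta a$ therefore multiplies $h_m$ by $\zeta^{m-l}$.

For $d=|m-l|\ge1$ we claim that

$$\sup_{|B|\le1}|h_m(B)|\le\Big(\frac{9(l+d)|a|}{d}\Big)^d.\tag{16}$$

Put $x=d/[2(l+d)]$. The claim is trivial if $|a|\ge x$ or $a=0$. Otherwise, choose the radius $r=x/|a|$ if $m>l$, and $r=|a|/x$ if $m<l$. In both cases $|a|r\le x$ and $|a|/r\le x$. For $|\omega|=r$,

$$|\Phi_a(\omega B)|\le|a|+\frac{r}{1-|a|r}\le r(1+3x).$$

Cauchy's estimate on this circle gives $|h_m|\le(|a|/x)^de^{3d/2}$, which implies Eq. (16).

*Step 2: a recursion.* Define

$$P_j(l,k)=\sup_{h\in\mathcal H_l}\big\|[z^k]\,h(B_j)\big\|^2.$$

Then $P_j\le1$, $P_j(0,k)=\delta_{k0}$ and $P_1(l,k)\le\delta_{kl}$. Also, $P_j(l,k)=0$ for $k<l$. By Eq. (12),

$$[z^k]\,h(B_{j+1})=\sum_{m\le k-l}[z^{k-l}]\,h_m(B_j).$$

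The term $m=l$ does not depend on the phase of $a_j$. All other terms vanish when averaged over that phase, so Eq. (15) applies.

Since $a_j$ is independent of $B_j$, Eqs. (10) and (16) bound the squared norm of a term with $m\ne l$ by

$$[A(l^2+d)/N]^d\,P_j(m,k-l).$$

Suppose $l^2\le\delta N$ and $k\le\delta N$, so that also $d\le\delta N$. The prefactor is then at most $(2Al^2d/N)(2A\delta)^{d-1}$. We sum over $m$ using the Cauchy–Schwarz inequality with weights $2^{-d}$. For small $\delta$ this yields

$$P_{j+1}(l,k)\le P_j(l,k-l)+\frac{A_1l^2}{N}\sum_{m\ne l}16^{-d}P_j(m,k-l).\tag{17}$$

*Step 3: solution of the recursion.* Put $\kappa=2A_1$, and decrease $\delta$ until $e^{\kappa\delta}\le2$. Let $A_2=\max(2A_1,1/\delta)$. We prove by induction on $k\le\delta N$ that

$$P_j(l,k)\le\delta_{k,jl}+\frac{A_2l^2}{N}e^{\kappa lk/N}.\tag{18}$$

This is trivial if $l=0$, $k<l$ or $l^2>\delta N$. In the remaining cases, iteration of Eq. (17) gives

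$$P_j(l,k)\le\delta_{k,jl}+\frac{A_1l^2}{N}\sum_{m\ne l}16^{-d}\sum_{i=1}^{j-1}P_{j-i}(m,k-il).$$

Insert the induction hypothesis. For $m\ne l$, the equation $k-il=(j-i)m$ has at most one solution $i$. The exponentials form a geometric series. The inner sum is therefore at most

$$1+\frac{A_2m}{\kappa l}e^{\kappa mk/N}\le1+\frac{A_2}{\kappa}(1+d)2^d\,e^{\kappa lk/N}.$$

Since $\sum_{m\ne l}16^{-d}(1+d)2^d<1$, the choices of $\kappa$ and $A_2$ close the induction. In particular,

$$P_j(l,k)\le\delta_{k,jl}+A_2l^22^l/N.\tag{19}$$

*Step 4: the leading terms.* Let $b_j(k)=[z^k]B_j$. Equation (12) gives $b_1(1)=1$, $b_{j+1}(1)=-a_j^\dagger$ and, for $k\ge1$,

$$b_{j+1}(k+1)=\rho_j^Tb_j(k)\rho_j+e_j(k),\qquad e_j(k)=\sum_{l=2}^k\rho_j^T\,[z^k]B_j(a_jB_j)^{l-1}\rho_j.\tag{20}$$

The $e_j$ are martingale differences. For $j\ge k$ and $l\ge2$, the Kronecker symbol in Eq. (19) vanishes. Decreasing $\delta$ once more if necessary, we obtain

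$$\|e_j(k)\|\le A\sum_{l=2}^k\Big(\frac{Al}{N}\Big)^{(l-1)/2}\Big(\frac{l^22^l}{N}\Big)^{1/2}=O(N^{-1}).$$

Also, $|1-\rho_j|\le|a_j|^2$ implies $\|\rho_j^Tb_j(k)\rho_j-b_j(k)\|\le(A/N)\|b_j(k)\|$.

For $j\ge k$ we sum Eq. (20) over $k-1$ steps, using Eq. (15) for the $e_j$ and Eq. (19) for the $b_j$. For $j<k$ we use Eq. (19) directly. The results are

$$\|b_j(k)+a_{j-k}^\dagger\|^2\le\frac{At}{N}\ \ (j>k),\qquad \|b_k(k)-1\|\le At,\qquad \|b_j(k)\|^2\le\frac AN\ \ (j<k).$$

Finally, $d_j=\operatorname{tr}a_jb_j(k)$ plus the terms with $l\ge2$. By Eqs. (10) and (19), those terms have total norm $O(N^{-3/2})$, with an extra $O(2^{-l}/N)$ when $k=jl$. This proves the bound on $\|d_j\|$. It also gives

$$\sum_{j\le n}\|d_j-q_j\|^2\le\frac AN\Big(\frac kN+t^2+\frac{nt}{N}\Big)+\frac A{N^2}=O\Big(\frac tN\Big).$$

The $d_j-q_j$ are martingale differences, so Eq. (15) yields Eq. (14). ∎

## IV. Application to the Correlation Hole

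We now take $N\to\infty$ with $\Lambda$ fixed and $n/N\to t_0$, where $0<s<s_1<1$. Section IV A treats the bottom of the hole, Sec. IV B finite times, and Sec. IV C the statistical error.

### A. Depth of the Hole

**Result 2.** *For $k\ge1$ and $t=k/N\to0$, the smallest noise attainable by any function of the data is*

$$\nu_{\min}=\frac{2(1-s)}{\Lambda+s}+O(\sqrt t\,),\qquad s=\frac{\Lambda n}{N}.\tag{21}$$

*The maximal visibility therefore tends to the value in Eq. (2).*

*Proof.* The $q_j$ are mutually orthogonal. By Eq. (9),

$$\langle|Q|^2\rangle=2\Lambda\sigma_k+2\Lambda(\Lambda+1)\sum_{j=k+1}^n\sigma_j\sigma_{j-k}=\frac2N\,[\chi+O(t)],\tag{22}$$

where

$$\chi=\Lambda+\Lambda(\Lambda+1)\int_0^{t_0}\frac{du}{(1-\Lambda u)^2}=\frac{\Lambda+s}{1-s}.$$

The Lemma gives $K_*=2\chi t^2[1+O(\sqrt t)]$. Equations (3) and (6) then give $\nu_{\min}=2/\chi+O(\sqrt t)$. Inserting this into Eq. (5) yields Eq. (2). ∎

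The first term of $\chi$ alone would reproduce Eq. (1). The second term is quadratic in the reflectors and collects information from the entire measured signal. At $\Lambda=1$, for instance, one reflection spectrum has visibility $(1+t_0)/(3-t_0)$ instead of $1/3$.

There is an exact check at $k=1$, where $Z_1=Q$. The sum in Eq. (22) telescopes to

$$\langle|Z_1|^2\rangle=\frac{2(\Lambda+1)}{N_n+1}-\frac2{N+1}.$$

For the complete chain, $N_n=\Lambda$, this is the known COE value $2N/(N+1)$.

### B. Finite Times

The gain is not confined to the limit $t\to0$.

**Result 3.** *Let $\gamma=2+2/\Lambda$. For fixed $0<t\le t_0$,*

$$\liminf_{N\to\infty}K_*\ \ge\ 2\Lambda t^2(1-\Lambda t)^{\gamma-1}+t\Big[(1-\Lambda t)^\gamma-\Big(\frac{1-s}{1-s+\Lambda t}\Big)^\gamma\Big].\tag{23}$$

*In addition, the sum over all times satisfies*

$$\sum_{k\ge1}\frac{\langle|Z_k|^2\rangle}{k^2}\ \longrightarrow\ 2\ln\frac1{1-s}.\tag{24}$$

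*Proof.* The map $b\mapsto\langle\rho_i^Tb\rho_i\rangle$ commutes with the irreducible action $b\mapsto u^Tbu$ on symmetric matrices. It is therefore a scalar $\lambda_i$. Equations (9) and (10) give $\lambda_i=1-(\Lambda+1)\sigma_i+O(N^{-2})$.

Averaging Eq. (20) over the intermediate reflectors gives, for $k\le j\le n$,

$$\Big\langle\frac{Z_k}{k}\,\bar q_j\Big\rangle=\langle d_j\bar q_j\rangle=\Pi_j\langle|q_j|^2\rangle,\qquad \Pi_j=\prod_{i=j-k+1}^{j-1}\lambda_i.$$

At $u=j/N$ we have $\Pi_j^2\to p(u)^\gamma$, where $p(u)=(1-\Lambda u)/(1-\Lambda u+\Lambda t)$. Bessel's inequality therefore yields

$$\liminf\frac{K_*}{t^2}\ge2\Lambda(1-\Lambda t)^{\gamma-1}+2\Lambda(\Lambda+1)\int_t^{t_0}\frac{p(u)^{\gamma-1}\,du}{(1-\Lambda u+\Lambda t)^2}.$$

Substituting $p$ for $u$ gives Eq. (23).

For $|z|=1$, the matrix $B_j$ is symmetric and unitary. Hence $\ln\det(1-a_jB_j)$ has the law of $\ln\det(1-a_j)$, whose mean square is $2\Lambda\sigma_j+O(N^{-2})$. Parseval's identity and the orthogonality of the $d_j$ give Eq. (24). ∎

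For $\Lambda=1$, the logarithm in Eq. (24) is the variance growth known from Ref. [9]. The sum is proportional to the variance of the recovered part of the level staircase. The superposition recovers only the power $K^2/(K+2/\Lambda)$, and only for $t\le t_0$. Since $K\le2t$, its corresponding sum is at most $2\ln(1+s)$.

As an example, take $\Lambda=3$ and $t_0=1/4$. With the GOE form factor $K=2t-t\ln(1+2t)$, Eqs. (6) and (23) guarantee $\alpha>0.82$ at $t=0.05$ and $\alpha>0.72$ at $t=0.1$. Equation (1) gives $0.6$.

### C. Statistical Fluctuations and Their Impact

Visibility alone does not permit a comparison with cross correlations, whose mean has no pedestal. We therefore ask how precisely the form factor can be measured.

Reweight the level distribution by $\exp(\vartheta|C_k|^2/N)$, which changes $K$ at the time under study. Call a real function $X$ of the data *calibrated* if

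$$\partial_\vartheta\langle X\rangle=\partial_\vartheta K\qquad\text{at }\vartheta=0.$$

Known pedestals are immaterial in this definition. The error $\Delta K$ is the standard deviation of $X$ at $\vartheta=0$.

**Result 4.** *As $k/N\to0$, the smallest error of any calibrated observable tends to*

$$\Delta K_{\min}=\frac{2(1-\Lambda t_0)}{\Lambda(1+t_0)}.\tag{25}$$

*It is attained asymptotically by the calibrated multiple of $|Z_k|^2$.*

*Proof.* Let $H=\langle|C_k|^2\,|\,\mathcal F_n\rangle$. Calibration means $\operatorname{Cov}(X,H)=\operatorname{Var}(|C_k|^2)/N$. The Cauchy–Schwarz inequality and Eq. (3) give the Cramér–Rao bound

$$\Delta K\ge\frac{4k^2\,[1+O(t)]}{N\sqrt{\operatorname{Var}H}}.\tag{26}$$

To evaluate $H$, continue the chain by $k$ steps:

$$C_k=Z_k+kD+k\,r_{n+k},\qquad D=\sum_{j=n+1}^{n+k}d_j.$$

Each step of Eq. (12) supplies a factor $z$. The coefficients of $B_{n+k+1}$ through order $k$ thus depend only on $a_{n+1},\dots,a_{n+k}$. Consequently, $r_{n+k}$ is independent of $\mathcal F_n$. Martingale orthogonality gives

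$$H=|Z_k|^2+k^2\langle|D|^2\,|\,\mathcal F_n\rangle+\text{const}.$$

The Lemma and Eq. (15) give $\|D\|^2=O(t/N)$. The middle term therefore has standard deviation $O(tk^2/N)$.

Next we compute the fourth moment of $Q$. Under $a_j\to e^{i\varphi_j}a_j$, the term $q_j$ acquires the phase $\varphi_j-\varphi_{j-k}$, with $\varphi_0=0$. These combinations are linearly independent, so

$$\langle|Q|^4\rangle=\sum_j\langle|q_j|^4\rangle+2\sum_{i\ne j}\langle|q_i|^2|q_j|^2\rangle.$$

Distinct $q_i$ and $q_j$ are independent unless $|i-j|=k$. Those pairs, together with the diagonal terms $j>k$, contribute $O(N^{-3})$ in total. The term $q_k$ is asymptotically a complex Gaussian, and its moments converge by Eq. (10). Hence $\langle|Q|^4\rangle=2\langle|Q|^2\rangle^2+o(N^{-2})$.

By Eqs. (14) and (22), both $|Z_k|^2$ and $H$ have standard deviation $(2\chi k^2/N)[1+o(1)]$, and their correlation coefficient tends to one. The bound (26) therefore tends to $2/\chi$ and is saturated by $|Z_k|^2$. ∎

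The two earlier methods correspond to the observables

$$X_{\rm sup}=\frac{|\operatorname{tr}c_k|^2}{\Lambda^2N},\qquad X_{\rm cross}=\frac{\sum_{a\ne b}(c_k)_{aa}\overline{(c_k)_{bb}}}{\Lambda(\Lambda-1)N}.$$

For fixed levels, each averages to $|C_k|^2/N$ plus a constant, so both are calibrated.

To find their errors, write $(c_k)_{aa}=C_k+\xi_a$. For fixed levels, the $\xi_a$ are independent and centered, with

$$\langle|\xi_a|^2\rangle=2N,\qquad \langle\xi_a^2\rangle=2C_{2k},$$

and fourth cumulants of order $N$. By Eq. (3), the terms containing $C_k$ or $C_{2k}$ are negligible as $t\to0$. Therefore

$$\Delta K_{\rm cross}\to\frac2{\sqrt{\Lambda(\Lambda-1)}}\ >\ \frac2\Lambda\ >\ \Delta K_{\min},\qquad \Delta K_{\rm sup}\to\frac2\Lambda.$$

The following values illustrate these formulas.

| $\Lambda$ | $t_0$ | $\alpha_{\rm sup}$ | $\alpha_{\max}$ | $\Delta K_{\rm cross}$ | $\Delta K_{\rm sup}$ | $\Delta K_{\min}$ |
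|---|---|---|---|---|---|---|
| 1 | 1/2 | 1/3 | 3/5 | – | 2 | 2/3 |
| 2 | 1/4 | 1/2 | 5/7 | $\sqrt2$ | 1 | 2/5 |
| 3 | 1/4 | 3/5 | 15/17 | $2/\sqrt6$ | 2/3 | 2/15 |

In the last row, three antennas reach the visibility for which superposition needs fifteen. For a given precision, the optimal method needs 25 times fewer independent realizations than superposition, and 37.5 times fewer than cross correlation.

## V. Conclusion

We have determined the limit of the correlation-hole method at finite resolution. The optimal observable is the power sum (11). Its visibility at the bottom of the hole rises from the superposition value at $t_0\to0$ to unity at $t_0=1/\Lambda$. Its statistical error falls to zero over the same range, and no other calibrated observable does better.

The results are analytical and have not been tested on measured spectra. They assume a periodic spectrum, Porter–Thomas amplitudes, and noise-free data within a sharp time window. Additional noise cannot invalidate the bounds, but it may prevent their attainment. For $\Lambda>1$, the optimal procedure uses the complete response matrix, including the transmission amplitudes, whereas the earlier methods need only its diagonal.

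Optimality refers to chaotic level statistics and to small departures from it. Below the reconstruction threshold, we have not computed the processed decay function for Poisson levels. At finite $t$, the procedure remains optimal, but for its visibility we have given only the lower bound that follows from Eq. (23).
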